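\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\scrA{{\mathcal A}}
\def\scrD{{\mathcal D}}
\def\e{\mathrm{e}}
\def\i{\mathrm{i}}

\title[The limit law for incomplete Gauss sums]{An elementary proof of the limit law for incomplete Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Demirci Akarsu and Marklof found the limit distribution of an incomplete Gauss sum with random numerator, jointly with that of the complete sum. Their proof rests on the Weil bounds for Kloosterman, twisted Kloosterman and Sali\'e sums. We give a short proof of the full theorem which needs none of these bounds and no quadratic residue symbols. The complete Gauss sum is constant on the cosets of a subgroup of index at most four, and on such a coset Kloosterman's fourth-moment argument takes a few lines for every modulus. A similar count gives the extension to Riemann integrable weights.
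\end{abstract}

\maketitle

\section{Introduction\label{secIntro}}

This note concerns the values of the incomplete Gauss sum
\begin{equation}
g_\varphi(p,q)=\sum_{h=0}^{q-1}\varphi\bigg(\frac hq\bigg)e_q(ph^2)
\end{equation}
when $q$ is large and $p$ is a random element of the group $\ZZ_q^\times$ of units mod $q$. Here $\varphi$ is a function on $\TT=\RR/\ZZ$, $e(x)=\e^{2\pi\i x}$ and $e_q(x)=e(x/q)$, so that $g_1(p,q)$ is the complete Gauss sum. We write $\overline p$ for the inverse of $p$ mod $q$, $\phi(q)$ for the order of $\ZZ_q^\times$, and $d(q)$ for the number of divisors of $q$.

Transformation formulas and pointwise bounds for such sums can be found in the work of Fiedler, Jurkat and K\"orner \cite{FJK} and Oskolkov \cite{Osk}. Limit laws for theta sums, where a random real number takes the place of $p/q$, are due to Jurkat and van Horne \cite{JvH} and Marklof \cite{Mar}. The limit law for $g_\varphi(p,q)$ was proved by Demirci Akarsu and Marklof \cite{DM}, and Demirci Akarsu \cite{Dem} went on to treat shorter sums. Both of these papers depend, through Weil's bound, on the Riemann hypothesis for curves over finite fields. Our purpose is to prove the theorems of \cite{DM} by an argument that is both shorter and elementary.

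Let $\widehat\varphi_k$ be the Fourier coefficients of $\varphi$. We work first with weights in the space
\begin{equation}
\scrA(\TT)=\bigg\{\varphi(x)=\sum_{k\in\ZZ}\widehat\varphi_k\,e(kx)\;:\;\sum_{k\in\ZZ}|\widehat\varphi_k|<\infty\bigg\}.
\end{equation}
The limits are built from two kinds of random variables:
\begin{itemize}
\item $X$, $Y$, $Z$ are uniformly distributed on $\{\pm1\pm\i\}$, $\{\pm1\}$, $\{1\pm\i\}$, respectively.
\item $G_\varphi^+$, $G_\varphi$, $G_\varphi^-$ are the values, at a uniformly distributed point $x\in\TT$ independent of $X,Y,Z$, of the respective series
\begin{equation}\label{FS}
\sum_{n\in\ZZ}\widehat\varphi_{2n}\,e(n^2x),\qquad
\sum_{n\in\ZZ}\widehat\varphi_{n}\,e(n^2x),\qquad
\sum_{n\text{ odd}}\widehat\varphi_{n}\,e(n^2x).
\end{equation}
\end{itemize}
Let $\epsilon_a$ be $1$ or $\i$ according as $a\equiv1$ or $3\bmod4$. The following table divides the moduli into six \emph{types}. It assigns to each a complete sum $\gamma_q(p)$, a normalizing constant $c_q$, and random variables $G_\varphi^*$ and $W$. The word ``square'' refers to $q$ in the first two rows and to $q/2$ in the third.

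\medskip
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
& $\gamma_q(p)$ & $c_q$ & $G_\varphi^*$ & $W$, non-square & $W$, square\\
\hline
$q\equiv0\bmod4$ & $g_1(p,q)$ & $\sqrt q$ & $G_\varphi^+$ & $X$ & $Z$\\
\hline
$q\equiv1\bmod2$ & $g_1(p,q)$ & $\epsilon_q\sqrt q$ & $G_\varphi$ & $Y$ & $1$\\
\hline
$q\equiv2\bmod4$ & $2g_1(2p,q/2)$ & $\epsilon_{q/2}\sqrt{2q}$ & $G_\varphi^-$ & $Y$ & $1$\\
\hline
\end{tabular}
\end{center}
\medskip

\begin{thm}[Demirci Akarsu and Marklof]\label{thm1}
Let $\varphi\in\scrA(\TT)$, and let $\scrD\subset\TT$ be a set of measure $|\scrD|>0$ whose boundary has measure zero. Let $p$ be uniformly distributed on $\{p\in\ZZ_q^\times:p/q\in\scrD\}$. As $q\to\infty$ through moduli of any one type, we have the convergence in distribution
\begin{equation}\label{main}
\bigg(\frac{\gamma_q(p)}{c_q},\frac{g_\varphi(p,q)}{\gamma_q(p)}\bigg)\xrightarrow{d}(W,G_\varphi^*).
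\end{equation}
\end{thm}

This comprises all six assertions of \cite[Theorem 1]{DM}, which is stated under the stronger hypothesis $\sum k^2|\widehat\varphi_k|<\infty$ and leaves the condition $|\scrD|>0$ implicit. For the two types with $W=1$ we have $\gamma_q(p)=c_q$ identically (Lemma \ref{conj}), so that \eqref{main} reads $g_\varphi(p,q)/c_q\xrightarrow{d}G_\varphi^*$, as it does there.

The proof is completed in Section \ref{secProof}. It starts, like the original one, by completing the square. One then has to show that $p/q$ and a multiple of $\overline p/q$ are jointly equidistributed on each level set of $\gamma_q$. In \cite{DM} the level sets are described by Jacobi symbols and counted with the help of quadratic reciprocity. Expanding their indicator functions leads to three families of exponential sums, for each of which a Weil bound is quoted. We use only that the level sets are cosets of a subgroup (Section \ref{func}). This provides the symmetry needed for the fourth-moment method of Kloosterman \cite{Klo}, and the coset condition can then be discarded by positivity. What remains is to count the solutions of
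\begin{equation}\label{cubic}
(x+y)(z-x)(z-y)\equiv0\bmod q,
\end{equation}
which is done by distributing $q$ over the three factors (Section \ref{equi}). The results we quote are Gauss's value of $g_1(1,q)$, the Galois group of a cyclotomic field, the divisor bound and Weyl's criterion.

By Lemma \ref{conj}, $|\gamma_q(p)|$ equals $\rho_q$, where $\rho_q=\sqrt q$ for odd $q$ and $\rho_q=\sqrt{2q}$ for even $q$. By Theorem \ref{FEthm}, $|g_\varphi(p,q)|/\rho_q\le\sum|\widehat\varphi_k|$. We therefore also recover Corollaries 1 and 2 of \cite{DM}.

\begin{cor}\label{cor1}
In the setting of Theorem \ref{thm1}, $|g_\varphi(p,q)|/\rho_q\xrightarrow{d}|G_\varphi^*|$, and the moments of every order $k\geq0$ converge.
\end{cor}

Weights such as the characteristic function of an interval are reached through the following explicit form of \cite[Lemma 1]{DM}, which we prove in Section \ref{variasec}.

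\begin{lem}\label{RIlem}
If $\varphi:\TT\to\CC$ is Riemann integrable, then as $q\to\infty$
\begin{equation}
\frac1{q\,\phi(q)}\sum_{p\in\ZZ_q^\times}|g_\varphi(p,q)|^2\le2\,d(q)^2\big(\|\varphi\|_2^2+o(1)\big).
\end{equation}
\end{lem}

For such weights the series \eqref{FS} are understood in $\mathrm L^2(\TT)$. In Section \ref{extens} we deduce the second theorem of \cite{DM}.

\begin{thm}[Demirci Akarsu and Marklof]\label{thm2}
Along sequences of moduli with $d(q)$ bounded, Theorem \ref{thm1} holds for every Riemann integrable $\varphi:\TT\to\CC$. In particular $|g_\varphi(p,q)|/\rho_q\xrightarrow{d}|G_\varphi^*|$.
\end{thm}

\begin{remark}
For odd $q$ and $\varphi(x)=e(x)$, the second component in \eqref{main} is $e_q(-\overline{4p})$. Letting $\scrD$ run through intervals, one sees that Theorem \ref{thm1} itself implies cancellation in Kloosterman sums, so every proof must either quote or establish some such cancellation. Ours saves a factor $q^{1/4-\varepsilon}$, where Weil's bound saves $q^{1/2-\varepsilon}$. The difference would affect a rate of convergence, but plays no role in the statements above.
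\end{remark}

\section{Complete Gauss sums and functional equations\label{func}}

We recall two classical facts. The first is Gauss's evaluation \cite[Chapter 2]{Dav}
\begin{equation}\label{GS}
g_1(1,q)=
\begin{cases}
(1+\i)\sqrt q&\text{if $q\equiv0\bmod4$,}\\
\epsilon_q\sqrt q&\text{if $q\equiv1\bmod2$.}
\end{cases}
\end{equation}
The second is that $\ZZ_q^\times$ is the Galois group of $\QQ(e_q(1))$ over $\QQ$, with $p$ acting by the automorphism $\sigma_p:e_q(1)\mapsto e_q(p)$ \cite[Chapter 2]{Was}. The familiar action of this group on Gauss sums accounts for the random variables $X$, $Y$ and $Z$.

\begin{lem}\label{conj}
The function $\gamma_q/c_q$ on $\ZZ_q^\times$ has the same set of values as $W$. Its level sets are the cosets of a subgroup, which thus has index at most four.
\end{lem}

\begin{proof}
By definition $\gamma_q(p)=\sigma_p(\gamma_q(1))$. Hence the level sets of $\gamma_q$ are the cosets of the stabilizer of $\gamma_q(1)$, and the values of $\gamma_q$ are precisely the algebraic conjugates of any one of them.

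If $4\mid q$, one value is $(1+\i)\sqrt q$. Its conjugates are $(1\pm\i)\sqrt q$ if $q$ is a square. Otherwise $\QQ(\i,\sqrt q)$ has degree four, and they are $(\pm1\pm\i)\sqrt q$.

If $4\nmid q$, one value is $c_q$: take $p=1$ for odd $q$, and $2p\equiv1\bmod q/2$ for even $q$. In the square case $c_q$ is rational. In the non-square case $c_q\notin\QQ$ and $c_q^2\in\QQ$, so the conjugates are $\pm c_q$.
\end{proof}

The next statement is \cite[Theorem 3]{DM}, where it is traced back to \cite{FJK,Osk}. We write it with denominator $q$ in all cases, so that no case distinction will be needed afterwards.

\begin{thm}\label{FEthm}
For each $q$ there is an integer $t_q$ with $\gcd(t_q,q)\le2$ such that, for all $\varphi\in\scrA(\TT)$ and $p\in\ZZ_q^\times$,
\begin{equation}
g_\varphi(p,q)=\gamma_q(p)\,G_\varphi^*\bigg(\frac{t_q\overline p}{q}\bigg).
\end{equation}
\end{thm}

\begin{proof}
We have $g_\varphi(p,q)=\sum_k\widehat\varphi_kS_k(p,q)$ with $S_k(p,q)=\sum_{h\bmod q}e_q(ph^2+kh)$. Since $ph^2+2nh\equiv p(h+n\overline p)^2-\overline pn^2\bmod q$,
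\begin{equation}\label{square}
S_k(p,q)=g_1(p,q)\,e_q(-\overline pn^2)\qquad\text{whenever $k\equiv2n\bmod q$.}
\end{equation}
For odd $q$ we take $n=\overline2k$ and obtain the claim with $t_q=-\overline4$.

For even $q$, the shift $h\mapsto h+q/2$ multiplies the terms of $S_k(p,q)$ by $(-1)^{k+q/2}$, so only $k\equiv q/2\bmod2$ contribute. If $4\mid q$, then \eqref{square} gives the claim with $t_q=-1$. If $q=2r$ with $r$ and $k$ odd, the shift matches the terms with $h$ odd to those with $h$ even. By the case of odd moduli,
\begin{equation}
S_k(p,q)=2S_k(2p,r)=2g_1(2p,r)\,e_r(-s\overline pk^2),\qquad 8s\equiv1\bmod r,
\end{equation}
and we take $t_q=-2s$.
\end{proof}

\section{Equidistribution on cosets mod $q$\label{equi}}

The following statement takes the place of the four parts of \cite[Theorem 4]{DM}.

\begin{thm}\label{eqdthm}
For each $q$ in a sequence tending to infinity, let $C\subset\ZZ_q^\times$ be a coset of a subgroup of index at most four, and let $t$ be an integer with $\gcd(t,q)\le2$. Then, for every Riemann integrable $f:\TT^2\to\CC$,
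\begin{equation}
\frac1{|C|}\sum_{p\in C}f\bigg(\frac pq,\frac{t\overline p}q\bigg)\to\int_{\TT^2}f(x)\,dx.
\end{equation}
\end{thm}

The relevant exponential sums are
\begin{equation}
K(m,n)=\sum_{p\in C}e_q(mp+n\overline p).
\end{equation}
Sums of this kind are estimated by means of Weil's bound in \cite{DM,Dem} and, for general cosets, by Nordentoft \cite[Section 6]{Nor}. We use instead the idea by which Kloosterman \cite{Klo} obtained the exponent $3/4$ for complete sums to a prime modulus; see \cite{HB} for an exposition. It applies directly to any coset and any modulus, with no reduction to prime powers.

\begin{lem}\label{fourth}
If $C$ is a coset of a subgroup $H\subset\ZZ_q^\times$, then for all $m,n\in\ZZ$
\begin{equation}
|C|\,|K(m,n)|^4\le2\gcd(m,n,q)\,d(q)^2q^4.
\end{equation}
\end{lem}

\begin{proof}
All congruences are mod $q$. For $a\in H$, the substitution $p\mapsto ap$ shows that $K(m,n)=K(am,\overline an)$. If $a$ and $a'$ give the same pair $(am,\overline an)\in\ZZ_q^2$, then $(a-a')m\equiv(a-a')n\equiv0$, so each pair arises from at most $\gcd(m,n,q)$ elements $a$. Hence
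\begin{equation}\label{moment}
\frac{|C|\,|K(m,n)|^4}{\gcd(m,n,q)}\le\sum_{u,v\in\ZZ_q}|K(u,v)|^4=q^2R,
\end{equation}
where, by orthogonality, $R$ is the number of $(x,y,z,w)\in C^4$ with
\begin{equation}
x+y\equiv z+w,\qquad\overline x+\overline y\equiv\overline z+\overline w.
\end{equation}
Multiplying the second congruence by $xyzw$ and using the first, we find $(x+y)(xy-zw)\equiv0$. Since $w\equiv x+y-z$, we have $xy-zw\equiv(z-x)(z-y)$. Thus $R$ is at most the number of solutions $(x,y,z)\in\ZZ_q^3$ of \eqref{cubic}.

Put $(u_1,u_2,u_3)=(x+y,z-x,z-y)$. As $u_1+u_2+u_3\equiv2z$, each such triple comes from at most two triples $(x,y,z)$. If $q\mid u_1u_2u_3$, there is a factorization $q=q_1q_2q_3$ with $q_j\mid u_j$ for each $j$. There are at most $d(q)^2$ factorizations, and each accounts for $\prod_j(q/q_j)=q^2$ triples $(u_1,u_2,u_3)\in\ZZ_q^3$. Therefore $R\le2d(q)^2q^2$, and the lemma follows from \eqref{moment}.
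\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{eqdthm}}]
By Weyl's criterion it is enough to show that $K(m,nt)/|C|\to0$ for each fixed $(m,n)\in\ZZ^2\setminus\{(0,0)\}$. We have $\gcd(m,nt,q)\le2\gcd(m,n)$, and $|C|\ge q/(4d(q))$ because
\begin{equation}\label{totient}
q=\sum_{r\mid q}\phi(r)\le d(q)\phi(q).
\end{equation}
Lemma \ref{fourth} therefore gives
\begin{equation}
\bigg|\frac{K(m,nt)}{|C|}\bigg|^4\ll\gcd(m,n)\,\frac{d(q)^7}{q}.
\end{equation}
This tends to zero, since $d(q)\ll_\varepsilon q^\varepsilon$ for every $\varepsilon>0$ \cite[Theorem 315]{HW}.
\end{proof}

\section{Proof of Theorem \ref{thm1}\label{secProof}}

Let $F:\CC^2\to\CC$ be bounded and continuous, and let $w$ be one of the values of $W$. By Lemma \ref{conj}, the set $C_w=\{p\in\ZZ_q^\times:\gamma_q(p)/c_q=w\}$ is a coset of a subgroup of index at most four. Let $\chi_\scrD$ be the characteristic function of $\scrD$. Since $G_\varphi^*$ is continuous,
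\begin{equation}
f(x_1,x_2)=\chi_\scrD(x_1)\,F\big(w,G_\varphi^*(x_2)\big)
\end{equation}
is Riemann integrable, and Theorems \ref{FEthm} and \ref{eqdthm} yield
\begin{equation}
\frac1{|C_w|}\sum_{\substack{p\in C_w\\p/q\in\scrD}}F\bigg(\frac{\gamma_q(p)}{c_q},\frac{g_\varphi(p,q)}{\gamma_q(p)}\bigg)\to|\scrD|\int_\TT F\big(w,G_\varphi^*(x)\big)\,dx.
\end{equation}
The cosets $C_w$ partition $\ZZ_q^\times$ into sets of equal size. Averaging over $w$, we obtain
\begin{equation}\label{final}
\frac1{\phi(q)}\sum_{\substack{p\in\ZZ_q^\times\\p/q\in\scrD}}F\bigg(\frac{\gamma_q(p)}{c_q},\frac{g_\varphi(p,q)}{\gamma_q(p)}\bigg)\to|\scrD|\;\EE F(W,G_\varphi^*).
\end{equation}
The choice $F=1$ shows that
\begin{equation}\label{count}
\frac1{\phi(q)}\big|\{p\in\ZZ_q^\times:p/q\in\scrD\}\big|\to|\scrD|,
\end{equation}
and the quotient of \eqref{final} by \eqref{count} is the assertion \eqref{main}.\qed

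\section{A mean-square estimate\label{variasec}}

As in \cite{DM}, we begin by extending the sum to all $p$ mod $q$. We then treat the resulting congruence in the same way as \eqref{cubic}.

\begin{proof}[Proof of Lemma \ref{RIlem}]
Orthogonality, the inequality $2|\alpha\beta|\le|\alpha|^2+|\beta|^2$ and the symmetry between $h$ and $h'$ give
\begin{equation}\label{ms}
\frac1q\sum_{p\in\ZZ_q}|g_\varphi(p,q)|^2
=\sum_{\substack{h,h'\in\ZZ_q\\h^2\equiv h'^2}}\varphi\bigg(\frac hq\bigg)\overline{\varphi\bigg(\frac{h'}q\bigg)}
\le\sum_{\substack{h,h'\in\ZZ_q\\h^2\equiv h'^2}}\bigg|\varphi\bigg(\frac hq\bigg)\bigg|^2,
\end{equation}
where the bar denotes complex conjugation. Since $q\mid(h-h')(h+h')$, each pair $(h,h')$ in this sum lies in one of the $d(q)$ subgroups
\begin{equation}
L_{a,b}=\{(h,h')\in\ZZ_q^2:\ a\mid h-h',\ b\mid h+h'\},\qquad ab=q.
\end{equation}
The map $(h,h')\mapsto(h-h',h+h')$ is at most two-to-one, so $|L_{a,b}|\le2(q/a)(q/b)=2q$. Moreover $L_{a,b}$ contains $(a,-a)$ and $(b,b)$, so its projection to the first coordinate is a subgroup $\delta\ZZ_q$ with $\delta\mid q$ and $\delta\le\min(a,b)\le\sqrt q$. The fibres of this projection have equal size. The mean of $|\varphi(h/q)|^2$ over $L_{a,b}$ is thus a Riemann sum of mesh $\delta/q\le q^{-1/2}$, and equals $\|\varphi\|_2^2+o(1)$ uniformly in $a,b$. Hence \eqref{ms} is at most $2q\,d(q)(\|\varphi\|_2^2+o(1))$. It remains to divide by $\phi(q)$ and apply \eqref{totient}.
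\end{proof}

\section{Proof of Theorem \ref{thm2}\label{extens}}

Suppose that $d(q)\le N$ along the sequence. Write $V_q(\varphi)$ and $V(\varphi)$ for the left and right sides of \eqref{main}. It suffices to prove that $\EE F(V_q(\varphi))\to\EE F(V(\varphi))$ for bounded $F$ with Lipschitz constant at most one.

Let $\psi$ be a trigonometric polynomial. Since $|\gamma_q(p)|\ge\sqrt q$, the Cauchy--Schwarz inequality, \eqref{count} and Lemma \ref{RIlem} applied to $\varphi-\psi$ give
\begin{equation}
\limsup_{q\to\infty}\EE\big|V_q(\varphi)-V_q(\psi)\big|\le N\sqrt{2/|\scrD|}\;\|\varphi-\psi\|_2.
\end{equation}
No frequency occurs more than twice in any of the series \eqref{FS}, so Parseval's identity gives
\begin{equation}
\EE\big|V(\varphi)-V(\psi)\big|\le\|G^*_{\varphi-\psi}\|_2\le\sqrt2\,\|\varphi-\psi\|_2.
\end{equation}
Theorem \ref{thm1} applies to $\psi$, and therefore
\begin{equation}
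\limsup_{q\to\infty}\big|\EE F(V_q(\varphi))-\EE F(V(\varphi))\big|\le\Big(N\sqrt{2/|\scrD|}+\sqrt2\Big)\|\varphi-\psi\|_2.
\end{equation}
The right side can be made arbitrarily small, because trigonometric polynomials are dense in $\mathrm L^2(\TT)$.\qed

\begin{thebibliography}{99}

\bibitem{Dav}
H.~Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, New York, 2000.

\bibitem{Dem}
E.~Demirci Akarsu, Short incomplete Gauss sums and rational points on metaplectic horocycles, Int. J. Number Theory \textbf{10} (2014), 1553--1576; arXiv:1306.6057.

\bibitem{DM}
E.~Demirci Akarsu and J.~Marklof, The value distribution of incomplete Gauss sums, Mathematika \textbf{59} (2013), 381--398. Statement numbers refer to arXiv:1207.1607.

\bibitem{FJK}
H.~Fiedler, W.~Jurkat and O.~K\"orner, Asymptotic expansions of finite theta series, Acta Arith. \textbf{32} (1977), 129--146.

\bibitem{HW}
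G.~H.~Hardy and E.~M.~Wright, \emph{An Introduction to the Theory of Numbers}, 5th ed., Oxford University Press, 1979.

\bibitem{HB}
D.~R.~Heath-Brown, Arithmetic applications of Kloosterman sums, Nieuw Arch. Wiskd. (5) \textbf{1} (2000), 380--384.

\bibitem{JvH}
W.~B.~Jurkat and J.~W.~van Horne, The proof of the central limit theorem for theta sums, Duke Math. J. \textbf{48} (1981), 873--885.

\bibitem{Klo}
H.~D.~Kloosterman, On the representation of numbers in the form $ax^2+by^2+cz^2+dt^2$, Acta Math. \textbf{49} (1926), 407--464.

\bibitem{Mar}
J.~Marklof, Limit theorems for theta sums, Duke Math. J. \textbf{97} (1999), 127--153.

\bibitem{Nor}
A.~C.~Nordentoft, Equidistribution of $q$-orbits of closed geodesics, arXiv:2305.18625.

\bibitem{Osk}
K.~I.~Oskolkov, On functional properties of incomplete Gaussian sums, Canad. J. Math. \textbf{43} (1991), 182--212.

\bibitem{Was}
L.~C.~Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Springer, New York, 1997.

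\end{thebibliography}

\end{document}
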